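\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\CTP}{\mathsf{CTP}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\ch}{\langle\downarrow\rangle}
\newcommand{\de}{\langle\downarrow^{+}\rangle}
\newcommand{\until}[1]{\langle{#1}^{+}\rangle}
\newcommand{\ml}{\subseteq_{\mathsf{ML}}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\run}{\mathsf{run}}

\title[Containment for conditional tree patterns: a short proof]{A Short Proof that Containment for\\ Conditional Tree Patterns is PSpace-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
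\keywords{XPath, conditional tree pattern, until, containment, complexity}

\begin{document}

\begin{abstract}
Conditional tree patterns ($\CTP$) are tree patterns whose descendant edges may carry an \emph{until} condition. Facchini, Hirai, Marx and Sherkhonov proved that their containment problem is $\PSPACE$-complete. We give a short, self-contained proof of this theorem.

The lower bound is a single reduction, valid for single-labeled and multi-labeled trees at once. It involves neither unions nor negation, and its consequent is an ordinary tree pattern with one descendant edge. The upper bound allows disjunction and negated labels, and needs only Savitch's theorem. A second short reduction recovers hardness for tree patterns with negated labels, and for $\CTP$ without nested conditions.
\end{abstract}

\maketitle

\section{Introduction}

Tree patterns ($\TP$) describe parts of an XML document by node labels, child edges and descendant edges. Deciding whether one of them is contained in another is \textsc{coNP}-complete~\cite{MS}. In a \emph{conditional} tree pattern, a descendant edge may carry a further pattern, which must hold at every node that the edge passes over. Facchini, Hirai, Marx and Sherkhonov~\cite{FHMS} introduced these patterns and showed that the conditions raise the complexity of containment to $\PSPACE$. This paper gives a simpler proof of their result.

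\subsection*{Main results}
The superscripts $\neg$ and $\vee$ indicate that negated labels and disjunction are allowed. We prove the following.

\begin{thm}[\cite{FHMS}]\label{thm:main}
Containment is $\PSPACE$-complete for $\CTP$, $\CTP^{\neg}$, $\CTP^{\vee}$, $\CTP^{\neg,\vee}$ and $\TP^{\neg}$, both over single-labeled and over multi-labeled trees.
\end{thm}

As in~\cite{FHMS}, hardness for $\CTP$ persists when conditions are not nested, and when the domain of labels is finite; three labels suffice. We rely on only two outside facts: there is a $\PSPACE$-complete language, and nondeterministic polynomial space equals $\PSPACE$~\cite{Sav}.

\subsection*{Organization}
The rest of this section compares the new proof with the original and gives credits. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cont} proves the lower bounds and then the upper bound. A reader interested only in the completeness of $\CTP$ needs Lemma~\ref{lem:run} and Theorems~\ref{thm:low} and~\ref{thm:up}.

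\subsection*{Comparing the two proofs}
The lower bound of~\cite{FHMS} combines four reductions. The first goes from corridor tiling to containment in a union of $\TP^{\neg}$ formulas, one for each kind of error. The second removes unions. The third removes negated labels, using a translation with side axioms and two structural inductions. The fourth passes to multi-labeled trees.

Our proof for $\CTP$ needs none of these, because it never forms the union of errors. A computation is checked through windows of four symbols. Instead of saying that a window equals \emph{some illegal} window, we say that it differs from \emph{every legal} window, which is a conjunction. To differ from a given legal window $a$ is still a disjunction over four positions, but a path of wildcards supplies that disjunction. Each symbol that contradicts $a$ carries a side branch ending in a label $p_a$. The lengths of these branches are chosen so that, whichever of the four positions is responsible, $p_a$ lies at the same distance from the start of the window. So the consequent just asks for a node that sees every $p_a$ at this distance.

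The upper bound of~\cite{FHMS} relativizes formulas to infinite trees and then invokes the $\PSPACE$ bound of Kupferman and Vardi~\cite{KV} for existential CTL. We stay with finite trees and evaluate the antecedent in one explicit graph built from the consequent.

\subsection{Related Work}
The closest work is~\cite{FHMS}, and we know of no other proof of Theorem~\ref{thm:main}. Writing a computation as a word with local constraints goes back to Stockmeyer and Meyer~\cite{SM}. Neven and Schwentick~\cite{NS} use such an encoding of tilings for XPath with disjunction over a finite alphabet, and theirs is the construction adapted in~\cite{FHMS}. Wildcard paths of fixed length also relate distant parts of an encoding in lower bounds for tree patterns under a schema~\cite{BMS,CMPP}. There the schema enforces the encoding, while here the antecedent has to do so.

The supplementary Theorem~\ref{thm:neg} reuses two known devices, for which we give the proofs. One is the sliding pattern with which Miklau and Suciu~\cite{MS} remove a union. The other reads a choice off the length of a descendant edge, as in~\cite{MS,FHMS}. The graph in our upper bound is a stripped-down form of the tableaux and maximal models of Grumberg and Long~\cite{GL} and Kupferman and Vardi~\cite{KV}. Searching such a structure without storing it is also the approach of~\cite{KV}.

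\section{Preliminaries}\label{sec:prelim}

\subsection{Trees}
Trees are finite, rooted and unranked. In a \emph{multi-labeled} tree each node carries a finite set of labels. A \emph{single-labeled} tree is the special case in which all these sets are singletons. We also interpret formulas in directed graphs labeled in the same way. There a child is a successor, and paths may repeat vertices.

\subsection{Tree Patterns}
\begin{defi}
The formulas of $\CTP$ are given by
\[
\phi ::= p \mid \top \mid \phi\wedge\phi \mid \ch\phi \mid \until{\phi}\phi ,
\]
where $p$ is a label. The formula $p$ holds at the nodes that carry $p$, and $\ch\alpha$ holds at the nodes with a child satisfying $\alpha$. The formula $\until{\alpha}\beta$ holds at $x_0$ if there is a path $x_0,\dots,x_\ell$ with $\ell\ge1$ such that $x_\ell$ satisfies $\beta$ and $x_1,\dots,x_{\ell-1}$ satisfy $\alpha$. We call $\alpha$ the \emph{condition} and write $\de\beta$ for $\until{\top}\beta$. The fragment in which every condition is $\top$ is $\TP$. The superscripts $\neg$ and $\vee$ add the formulas $\neg p$ and $\phi\vee\phi$.
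\end{defi}

These are the node formulas of~\cite{FHMS}; path formulas are covered in Remark~\ref{rem:paths}. We write $\ch^j$ for $j$ copies of $\ch$. We abbreviate $\alpha\wedge\ch\beta$ by $\alpha/\beta$, bracketing to the right. Thus $\alpha_1/\cdots/\alpha_k$ asks for a path, starting at the current node, whose nodes satisfy $\alpha_1,\dots,\alpha_k$ in turn.

A \emph{homomorphism} maps edges to edges and keeps the label set of each node unchanged. It sends witnessing paths to witnessing paths. Hence, by induction, a $\CTP^{\neg,\vee}$ formula that holds at a node also holds at its image.

\subsection{Containment}
The \emph{antecedent} $\phi$ is \emph{contained} in the \emph{consequent} $\psi$ if every node of every tree that satisfies $\phi$ also satisfies $\psi$. This gives one problem for single-labeled trees and one for multi-labeled trees. We denote the latter relation by $\phi\ml\psi$.

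\section{Containment}\label{sec:cont}

\subsection{Containment Preliminaries}
Fix a deterministic one-tape machine $M$ that decides a $\PSPACE$-complete language in polynomial space. We may assume that $M$ accepts by entering, on a blank cell, a special state different from its initial state. Given an input, let $s\ge1$ be the number of tape cells available, and put $n=s+2$.

Write each configuration as a word of length $s$, with the state attached to the scanned symbol, and let halting configurations repeat forever. The computation is then an infinite word
\[
z=z_1z_2z_3\cdots=\#C_0\#C_1\#C_2\cdots .
\]
Either $z_{t+1}$ and $z_{t+n}$ are both $\#$, or they describe the same cell at consecutive times. So there is a function $f$, depending only on $M$, with
\begin{equation}\label{eq:rec}
z_{t+n}=f(z_t,z_{t+1},z_{t+2})\qquad\text{for all } t\ge1 .
\end{equation}
Identify the symbols with distinct \emph{letters} from $\Gamma=\{0,1\}^r$, for a constant $r$, in such a way that the accepting state on a blank becomes $\acc=(1,\dots,1)$. Extend $f$ arbitrarily to a map $\Gamma^3\to\Gamma$, and write $d[i]$ for the $i$-th bit of a letter $d$. Then $M$ accepts if and only if $\acc$ occurs in $z$. The prefix $z_1\cdots z_n=\#C_0\#$ is computable in polynomial time and does not contain $\acc$.

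Let $J=\{0,1,2,n\}$. A \emph{window} is a tuple $a=(a_0,a_1,a_2,a_n)$ of letters. It is \emph{legal} if $a_n=f(a_0,a_1,a_2)$. The window of a word $w$ at position $t$ is $(w_t,w_{t+1},w_{t+2},w_{t+n})$. By~\eqref{eq:rec}, all windows of $z$ are legal. The number of windows does not depend on the input.

Each reduction below produces, in polynomial time, formulas $\phi$ and $\psi$ such that:
\begin{itemize}
\item[(R)] if $M$ rejects, then $\phi\ml\psi$;
\item[(A)] if $M$ accepts, then the root of some single-labeled tree satisfies $\phi$ but not $\psi$.
\end{itemize}
Since $\PSPACE$ is closed under complement, this proves hardness over both kinds of trees.

A \emph{letter system} consists of formulas $\theta$ and $A_d$, for $d\in\Gamma$, with $\theta\ml\bigvee_{d}A_d$. We read $A_d$ as ``this node shows the letter $d$''. A node may show several letters. Given a letter system, a label $b$ and a window $e$, define
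\[
\run=b/A_{z_1}/\cdots/A_{z_{n-1}}/\bigl(A_{z_n}\wedge\until{\theta}A_{\acc}\bigr),
\qquad
W_e=\bigwedge_{j\in J}\ch^jA_{e_j}.
\]

\begin{lem}\label{lem:run}\hfill
\begin{enumerate}[label=(\roman*)]
\item If $M$ rejects, every node satisfying $\run$ satisfies $\de W_e$ for some illegal window $e$.
\item Let $z_N=\acc$. If $x_0,\dots,x_N$ is a path on which $x_0$ satisfies $b$ and each $x_t$ with $t\ge1$ satisfies $\theta\wedge A_{z_t}$, then $x_0$ satisfies $\run$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x_0,\dots,x_N$, with $N>n$, be a path witnessing $\run$. The nodes strictly between $x_n$ and $x_N$ satisfy $\theta$, so each shows some letter. Hence there is a word $w_1\cdots w_N$ that begins with $z_1\cdots z_n$ and ends with $\acc$, such that each $x_t$ satisfies $A_{w_t}$. As $M$ rejects, $w_N\neq z_N$. The first position where $w$ and $z$ differ has the form $t+n$ with $t\geq1$. By~\eqref{eq:rec}, the window $e$ of $w$ at $t$ is illegal, and $x_t$ satisfies $W_e$.

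(ii) We have $N>n$, so the given path witnesses $\run$.
\end{proof}

\subsection{Lower bounds}

\begin{thm}\label{thm:low}
Containment for $\CTP$ is $\PSPACE$-hard over single-labeled and over multi-labeled trees, even if the consequent is a $\TP$ formula with one descendant edge.
\end{thm}

\begin{proof}
Besides $b$, we use one label $p_a$ for each legal window $a$. For $1\le i\le r$ and $\sigma\in\{0,1\}$, the following formula marks the legal windows that are contradicted by a letter whose $i$-th bit is $\sigma$:
\[
B_{i,\sigma}=\bigwedge\bigl\{\ch^{\,n+1-j}p_a \;:\; a\text{ legal},\ j\in J,\ a_j[i]\ne\sigma\bigr\}.
\]
Put
\[
A_d=\bigwedge_{i=1}^{r}\ch B_{i,d[i]},
\qquad
\theta=\bigwedge_{i=1}^{r}\until{B_{i,0}}B_{i,1}.
\]
A node satisfying $\theta$ has, for each $i$, a child satisfying $B_{i,0}$ or $B_{i,1}$. So this is a letter system. The reduction outputs the following formulas, of size $O(n^2)$:
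\[
\phi=\run,
\qquad
\psi=\de\bigwedge_{a\text{ legal}}\ch^{\,n+2}p_a .
\]

(R) By Lemma~\ref{lem:run}(i), a node satisfying $\phi$ has a proper descendant $x$ satisfying $W_e$ for an illegal window $e$. Let $a$ be any legal window. Then $a\ne e$, so $a_j[i]\neq e_j[i]$ for some $j$ and $i$. Some node at distance $j$ below $x$ satisfies $A_{e_j}$. It has a child satisfying $B_{i,e_j[i]}$, and therefore $\ch^{\,n+1-j}p_a$. Thus $x$ satisfies $\ch^{\,n+2}p_a$. As $a$ was arbitrary, $\psi$ holds.

(A) Let $z_N=\acc$, and start with a path $x_0,\dots,x_{N+1}$. Whenever $1\le t\le N$, $a$ is legal, $j\in J$ and $a_j\ne z_t$, attach to $x_{t+1}$ a new branch of $n+1-j\ge1$ edges whose leaf is labeled $p_a$. Label all other nodes $b$.

For $1\le t\le N$, the node $x_{t+1}$ satisfies $B_{i,z_t[i]}$ for every $i$, so $x_t$ satisfies $A_{z_t}$. It also satisfies $\theta$. Indeed, given $i$, take the least $t'\ge t$ with $z_{t'}[i]=1$. Then $t'\le N$, because all bits of $z_N$ are $1$, and the path $x_t,\dots,x_{t'+1}$ witnesses $\until{B_{i,0}}B_{i,1}$. By Lemma~\ref{lem:run}(ii), $x_0$ satisfies $\phi$.

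To refute $\psi$, we show that each proper descendant of $x_0$ falsifies some $\ch^{\,n+2}p_a$. A node on an attached branch has at most one leaf below it, while there are several labels $p_a$. For a node $x_t$ with $t\geq1$, let $a$ be the window of the infinite word $z$ at $t$, which is legal. A $p_a$-node below $x_t$ ends a branch that was attached to some $x_{t'+1}$ for some $j$ with $a_j\neq z_{t'}$. Its distance from $x_t$ is
\[
(t'+1-t)+(n+1-j).
\]
This equals $n+2$ only if $t'=t+j$, which is impossible since $a_j=z_{t+j}$.
\end{proof}

This completes the lower bound for $\CTP$ and its expansions. It remains to treat $\TP^{\neg}$, in which a descendant edge cannot demand side branches. The same argument gives the result of~\cite[Section~4.2]{FHMS} on until nesting depth one.

\begin{thm}\label{thm:neg}
Over single-labeled and over multi-labeled trees, containment is $\PSPACE$-hard
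\begin{enumerate}[label=(\roman*)]
\item for $\TP^{\neg}$;
\item for $\CTP$ formulas over three labels in which every condition is a $\TP$ formula.
\end{enumerate}
\end{thm}

\begin{proof}
Rename the letters $1,\dots,m$. In each case we give a letter system and, for each word $w=w_1\cdots w_N$, a single-labeled tree $T_w$. It contains a path $x_0,\dots,x_N$, where $x_0$ is the root and is labeled $b$.
\begin{enumerate}[label=(\roman*)]
\item Let $\theta=\top$, let $A_d=q_d$ for $d<m$, and let $A_m=\bigwedge_{d<m}\neg q_d$. The tree $T_w$ is just the path, with $x_t$ labeled $q_{w_t}$ for $t\ge1$.
\item Let $\theta=\ch(q\wedge\de q)$, let $A_d=\ch(q\wedge\ch^dq)$ for $d<m$, and let $A_m=\ch(q\wedge\ch^m\top)$. This is a letter system, because the distance between the two $q$-nodes given by $\theta$ is either some $d<m$ or at least $m$. In $T_w$ every $x_t$ is labeled $b$, and below each $x_t$ with $t\geq1$ hangs a branch whose labels read $q\,b^{\,w_t-1}q$.
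\end{enumerate}
In both cases $x_1,\dots,x_N$ satisfy $\theta$, and a node other than the root satisfies $A_d$ exactly when it is an $x_t$ with $w_t=d$. In (ii) this is because the only $q$-nodes with children are the tops of the branches. Consequently,
\begin{equation}\label{eq:win}
\text{the root of $T_w$ satisfies $\de W_e$ if and only if $e$ is a window of $w$.}
\end{equation}

We now use the sliding pattern of~\cite{MS}. List the illegal windows as $e^1,\dots,e^k$. Put $\delta_h=b\wedge\de W_{e^h}$ and $\gamma=\delta_1\wedge\dots\wedge\delta_k$. Take a new label $c$, write $[\alpha]$ for $c\wedge\ch\alpha$, and define
\[
\phi=\ch\Bigl(\underbrace{[\gamma]/\cdots/[\gamma]}_{k-1}/[\run]/\underbrace{[\gamma]/\cdots/[\gamma]}_{k-1}\Bigr),
\qquad
\psi=\de\bigl([\delta_1]/\cdots/[\delta_k]\bigr).
\]
The only condition that can differ from $\top$ is $\theta$, so these formulas lie in the required language.

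(R) Below a node satisfying $\phi$ there is a path $y_1,\dots,y_{2k-1}$ on which $y_k$ satisfies $[\run]$ and all other nodes satisfy $[\gamma]$. By Lemma~\ref{lem:run}(i), $y_k$ satisfies $[\delta_h]$ for some $h$. Then $y_{k-h+1},\dots,y_{2k-h}$ witnesses $\psi$.

(A) Let $z_N=\acc$ and $w=z_1\cdots z_N$. Let $u$ be a word in which every illegal window occurs. Below a root labeled $b$, put a path $y_1,\dots,y_{2k-1}$ labeled $c$. Hang $T_w$ below $y_k$, and a copy of $T_u$ below every other node of this path. By Lemma~\ref{lem:run}(ii) and~\eqref{eq:win}, the root satisfies $\phi$.

A witness for $\psi$ contains $k$ consecutive $c$-nodes, and these must include $y_k$. So some child of $y_k$ would satisfy some $\delta_h$. This child carries $b$, so it is the root of $T_w$. By~\eqref{eq:win}, the illegal window $e^h$ would occur in $z$, a contradiction.
\end{proof}

\subsection{Upper bounds}

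\begin{thm}\label{thm:up}
Containment for $\CTP^{\neg,\vee}$ is in $\PSPACE$, over single-labeled and over multi-labeled trees, for a finite or an infinite domain of labels.
\end{thm}

\begin{proof}
Given $\phi$ and $\psi$, let $P$ consist of their labels and one further label, if the domain has one. Replacing all labels outside $P$ by that further label does not affect $\phi$ or $\psi$. So we need only consider trees over $P$.

Let $S$ be the set of subformulas of $\psi$. We define a finite graph $G$. Its vertices are pairs $(\lambda,X)$ with $\lambda\subseteq P$ and $X\subseteq S$. Here $\lambda$ is the label set of the vertex, and it must be a singleton in the single-labeled case. We require:
\begin{itemize}
\item a formula $\top$, $p$ or $\neg p$ of $S$ is in $X$ whenever it is true of $\lambda$;
\item a formula $\alpha\wedge\beta$ of $S$ is in $X$ whenever both $\alpha$ and $\beta$ are;
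\item a formula $\alpha\vee\beta$ of $S$ is in $X$ whenever $\alpha$ or $\beta$ is.
\end{itemize}
There is an edge from $(\lambda,X)$ to $(\lambda',X')$ exactly when:
\begin{itemize}
\item a formula $\ch\alpha$ of $S$ is in $X$ whenever $\alpha\in X'$;
\item a formula $\chi=\until{\alpha}\beta$ of $S$ is in $X$ whenever $\beta\in X'$ or $\{\alpha,\chi\}\subseteq X'$.
\end{itemize}
Induction on $\chi\in S$ gives
\begin{equation}\label{eq:truth}
\text{if $\chi$ holds in $G$ at $(\lambda,X)$, then $\chi\in X$.}
\end{equation}
Each case is one of the five clauses. For $\until{\alpha}\beta$, the last clause is applied along the witnessing path, from its end back to its start.

\medskip\noindent
\emph{Claim. Containment fails if and only if $\phi$ holds in $G$ at some vertex $(\lambda,X)$ with $\psi\notin X$.}
\medskip

Suppose that a node $x$ of a tree satisfies $\phi$ but not $\psi$. Map each node to the pair formed by its label set and the set of formulas of $S$ true at it. This is a homomorphism into $G$, so the image of $x$ is a vertex as required.

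Conversely, let $v=(\lambda,X)$ be such a vertex. Let $U_h$ be the finite tree whose nodes are the paths of $G$ that start at $v$ and have at most $h$ edges, each labeled like its endpoint. By induction on $\phi$, the truth of $\phi$ at $v$ is witnessed by finitely many finite paths, so $\phi$ holds at the root of $U_h$ for all large $h$. Taking endpoints is a homomorphism from $U_h$ to $G$. If $\psi$ held at the root of $U_h$, it would hold at $v$, and~\eqref{eq:truth} would give $\psi\in X$. So $U_h$ is a counterexample. This proves the claim.

\medskip
A vertex of $G$ takes $|P|+|S|$ bits, and vertices and edges can be recognized in polynomial time. Guess a vertex $(\lambda,X)$ with $\psi\notin X$, and verify $\phi$ there by the following nondeterministic recursion.
\begin{itemize}
\item For $\top$, $p$ and $\neg p$, inspect the label set.
\item For a conjunction verify both parts, and for a disjunction verify one.
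\item For $\ch\alpha$, guess a successor and verify $\alpha$ there.
\item For $\until{\alpha}\beta$, run a loop. Replace the current vertex by a guessed successor. Then either verify $\beta$ there and return, or verify $\alpha$ there and repeat.
\end{itemize}
Some run succeeds exactly when $\phi$ holds at the chosen vertex. Each call stores one vertex, and recursive calls are made only on proper subformulas. So non-containment is in nondeterministic polynomial space. By Savitch's theorem and closure under complement, containment is in $\PSPACE$.
\end{proof}

Theorems~\ref{thm:low}, \ref{thm:neg} and~\ref{thm:up} together prove Theorem~\ref{thm:main}.

\begin{rem}\label{rem:paths}
The XPath syntax of~\cite{FHMS} also has path formulas, built with tests, composition and, in $\CTP^{\vee}$, union. Inside a node formula they are removed by
\[
\langle ?\alpha\rangle\chi\equiv\alpha\wedge\chi,\qquad
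\langle\pi;\pi'\rangle\chi\equiv\langle\pi\rangle\langle\pi'\rangle\chi,\qquad
\langle\pi\cup\pi'\rangle\chi\equiv\langle\pi\rangle\chi\vee\langle\pi'\rangle\chi .
\]
If the copies of $\chi$ are shared, only linearly many distinct subformulas arise. The space used in Theorem~\ref{thm:up} is polynomial in that number.

Containment between path formulas has the same complexity. For hardness, take $?\phi$ and $?\psi$. For the upper bound, allow any node to carry a new mark $\mu$ in addition to its labels. Then $\pi$ is contained in $\pi'$ if and only if $\langle\pi\rangle\mu$ is contained in $\langle\pi'\rangle\mu$; for the ``if'' direction, mark only the endpoint under consideration. The proof of Theorem~\ref{thm:up} applies unchanged, with $\mu$ allowed in $\lambda$.
\end{rem}

\section{Conclusion}
Containment for $\CTP$ is $\PSPACE$-hard without a detour through negation or unions. Until conditions let the antecedent write an arbitrary word along a path, and a conjunction of wildcard paths is enough to find the errors in it. Membership in $\PSPACE$ comes from a nested path search in a single graph.

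Our two reductions restrict the problem in different ways. Theorem~\ref{thm:low} has one descendant edge in the consequent but nests conditions in the antecedent. Theorem~\ref{thm:neg}(ii) avoids nesting but uses more descendant edges in the consequent. We leave open whether hardness survives both restrictions together.

\end{document}
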